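\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathrm e}

\title[Clusters of solitary waves for fractional KdV equations]{Classification and construction of clusters of solitary waves for fractional Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\partial_tu+\partial_x(-|D|^\alpha u+|u|^{p-1}u)=0,\qquad 1<\alpha<2,\quad 1+\tfrac2\alpha<p<1+2\alpha ,
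\]
which contains the fractional modified Korteweg-de Vries equation $p=3$. An $N$-cluster is a solution which converges in the energy space to a sum of $N$ separating solitary waves of equal speed. For every $N\ge2$, we prove that the signs in any $N$-cluster alternate and that its centres are $t+a_jt^{2/(\alpha+3)}+x_0+o(1)$, with universal constants $a_j$. The rate of convergence that we obtain is optimal, except possibly for one value of $p$. We also construct an $N$-cluster from any well-separated initial positions. For this equation, only the existence of a dipole ($N=2$, $p=3$) was known, by a theorem of Eychenne and Valet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
We study real-valued solutions of
\begin{equation}\label{eq}
\partial_tu+\partial_x\big(-|D|^\alpha u+f(u)\big)=0,\qquad f(u)=|u|^{p-1}u,\quad (t,x)\in\R\times\R,
\end{equation}
where $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. Throughout the paper,
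\begin{equation}\label{range}
1<\alpha<2,\qquad 1+\frac2\alpha<p<1+2\alpha .
\end{equation}
For every $\alpha$, this range contains $p=3$, which is the fractional modified Korteweg-de Vries equation (fmKdV). The upper bound on $p$ says that \eqref{eq} is $L^2$-subcritical. The lower bound is used for the Cauchy problem; elsewhere we only need $p>2$.

Put $K=1+|D|^\alpha$ and $F(u)=|u|^{p+1}/(p+1)$. Equation \eqref{eq} is globally well-posed in $X=H^{\alpha/2}(\R)$, and ``solution'' always refers to this flow (see Appendix \ref{app:lwp}). The mass, and the sum of the energy and the mass,
\[
M(u)=\frac12\int u^2,\qquad H(u)=\frac12\la Ku,u\ra-\int F(u),
\]
are conserved.

\subsection{Ground states and solitary waves}
Let $Q$ be the even positive ground state of $KQ=Q^p$. Its uniqueness and non-degeneracy are due to Frank and Lenzmann \cite{FL}. With
\[
Q_c(x)=c^{\frac1{p-1}}Q(c^{\frac1\alpha}x),\qquad \Lambda Q_c=\partial_cQ_c,\qquad \Lambda Q=\Lambda Q_1,
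\]
the functions $\pm Q_c(x-ct)$ solve \eqref{eq}. Two positive constants govern their interaction:
\begin{equation}\label{constants}
m=\la Q,\Lambda Q\ra=\Big(\frac1{p-1}-\frac1{2\alpha}\Big)\int Q^2,\qquad
\kappa=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}\Big(\int Q^p\Big)^2 .
\end{equation}
We also set
\[
s=1+\alpha\in(2,3),\qquad \beta=\frac2{\alpha+3}\in\Big(\frac25,\frac12\Big).
\]

\subsection{Clusters and main theorems}
By scaling, we may take the common speed of the waves equal to $1$.

\begin{defi}
Let $N\ge2$ and $\sigma\in\{-1,1\}^N$. A solution $u$ is an $N$-cluster with signs $\sigma$ if there are functions $x_1,\dots,x_N$ such that, as $t\to+\infty$,
\[
\Big\|u(t)-\sum_{j=1}^N\sigma_jQ(\cdot-x_j(t))\Big\|_X\to0,\qquad x_{j+1}(t)-x_j(t)\to+\infty\quad(1\le j<N).
\]
\end{defi}

No rate is assumed in either limit. On $\cZ=\{z\in\R^N:z_1<\dots<z_N\}$ we define
\[
d(z)=\min_j(z_{j+1}-z_j),\qquad U(z)=\kappa\sum_{i<k}\frac{\sigma_i\sigma_k}{(z_k-z_i)^{s}} .
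\]
We prove in Proposition \ref{central} that the equation
\begin{equation}\label{cc}
\nabla U(a)=m\beta(1-\beta)a,\qquad a\in\cZ,
\end{equation}
has exactly one solution if the signs alternate, and none otherwise. We denote this solution by $a$. It depends only on $\alpha$, $p$ and $N$.

\begin{theo}[Classification]\label{thm1}
Assume \eqref{range}, let $N\geq 2$, and let $u$ be an $N$-cluster with signs $\sigma$. Then $\sigma_{j+1}=-\sigma_j$ for all $j$, and there exist $x_0\in\R$ and $C>0$ such that, for $t$ large,
\begin{equation}\label{main}
\Big\|u(t)-\sum_{j=1}^N\sigma_jQ\big(\cdot-t-a_jt^{\frac2{\alpha+3}}-x_0\big)\Big\|_X\le Ct^{-\frac{\alpha-1}{\alpha+3}} .
\end{equation}
If $p\ne1+\frac{4\alpha}{\alpha+3}$, and in particular if $p=3$, the left-hand side is also at least $C^{-1}t^{-\frac{\alpha-1}{\alpha+3}}$ for $t$ large.
\end{theo}

\begin{theo}[Existence]\label{thm2}
Assume \eqref{range}, let $N\ge2$, and let the signs $\sigma$ alternate. There exist $d_0,C>0$ with the following property. For every $z^0\in\cZ$ with $d(z^0)\ge d_0$, there are a solution $u$ and a path $z\in C^1([0,\infty),\cZ)$ such that $z(0)=z^0$ and, for all $t\ge0$,
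\[
\Big\|u(t)-\sum_{j=1}^N\sigma_jQ(\cdot-t-z_j(t))\Big\|_X+d(z(t))^{-s/2}\le C\big(d(z^0)^{1/\beta}+t\big)^{\beta-1}.
\]
In particular $u$ is an $N$-cluster and satisfies \eqref{main}. Distinct $z^0$ give distinct solutions.
\end{theo}

Eychenne and Valet \cite{EV} treated the case $N=2$, $p=3$. Their main theorem provides one solution satisfying \eqref{main} with the rate $t^{-\frac{\alpha-1}{4(\alpha+3)}}$, and they conjectured that the distance $t^{2/(\alpha+3)}$ persists for other powers. Theorems \ref{thm1} and \ref{thm2} prove this conjecture in the range \eqref{range}, for any number of waves. They also show that no other signs or distances can occur, and they replace the exponent of \cite{EV} by the optimal one, which is four times larger.

\begin{rema}
For $N=2$, \eqref{cc} gives $a_1=-a_2$ and $(a_2-a_1)^{\alpha+3}=(\alpha+3)^2\kappa/m$. For $p=3$, the constant in the arXiv version of \cite{EV} corresponds to $\frac{\alpha-1}{2(\alpha+1)}\int Q^2$ in place of $m=\frac{\alpha-1}{2\alpha}\int Q^2$. The ground states are indexed there by the time dilation factor, whereas the derivative in \eqref{constants} has to be taken with respect to the speed. We use no result of \cite{EV}.
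\end{rema}

\subsection{Related results}
For the integrable mKdV equation, waves with equal limiting speeds were found by Wadati and Ohkuma \cite{WO}. Nguyen \cite{Ng} constructed pairs at logarithmic distance for non-critical generalized KdV equations. Lan and Yuan \cite{LY} recently obtained a three-soliton in the critical case. For the generalized Benjamin-Ono equation ($\alpha=1$, $p>2$, $p\neq3$), Lan and Wang \cite{LW} constructed an $N$-cluster for each $N$, with distances of order $\sqrt t$.

Less is known about arbitrary clusters. Jendrej \cite{J} for $\alpha=2$, and Lan and Wang \cite{LW} for $\alpha=1$, determined the signs and the distance for \emph{two unstable} waves. In that case the conservation laws bound the remainder by the interaction. Both papers leave the stable case open, and \cite{LW} also raises the case $N\ge3$. Theorem \ref{thm1} answers the analogous questions for stable waves, for all $N$, when $1<\alpha<2$.

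For kinks of scalar fields, whose signs alternate for topological reasons, Jendrej and Lawrie \cite{JL1,JL2} described all clusters and constructed them from prescribed positions. The form of our two statements follows their work. They also parametrize the set of kink clusters by the positions. We do not prove the corresponding uniqueness in Theorem \ref{thm2}, and we do not treat $\alpha\in\{1,2\}$.

\subsection{Ideas of the proof}
We work with $v(t,x)=u(t,x+t)$, which solves
\begin{equation}\label{eqv}
\partial_tv=\partial_x\big(Kv-f(v)\big).
\end{equation}
The centres of the waves should follow Newton's law
\begin{equation}\label{newton}
m\ddot z=-\nabla U(z).
\end{equation}
We justify this law without building an approximate solution. The mass located to the right of a gap changes through the force across the gap and through a flux of radiation. The localized version of $H$ dissipates at least a fixed multiple of this flux. Since $Q$ is a critical point of $H$, it varies only at second order. The integrated flux is therefore negligible. Monotonicity of localized mass and energy comes from \cite{MMT,Ma}, and from \cite{KM,KMR,E} for non-local equations. Here the cut-off has the length of the gap, so elementary commutator estimates suffice.

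The resulting errors are small, but not a priori integrable in time, and the gaps may have very different sizes. We overcome this with a rigidity property of \eqref{newton} and a barrier argument, applied in both directions of time. The signs and the constants $a_j$ are then found by solving \eqref{cc}. As in Moulton's theorem on collinear configurations \cite{Mo}, there is a unique solution. Since the charges have both signs, we first have to confine the solutions to a region where the potential is convex.

For Theorem \ref{thm2} we solve backward in time and use compactness, as in \cite{Me,Ma}. The use of the Poincar\'e--Miranda theorem to reach the prescribed positions is taken from \cite{JL1}.

\subsection{Outline of the paper}
Section \ref{sec:Q} concerns the ground state, and Section \ref{sec:ode} the system \eqref{newton}. Section \ref{sec:mod} links \eqref{eqv} to \eqref{newton}. The theorems are proved in Sections \ref{sec:1} and \ref{sec:2}. The appendices contain the Cauchy theory, the commutator estimates and the coercivity argument.

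\subsection{Notations}
We write $\la\cdot,\cdot\ra$ for the $L^2$ pairing and $\la x\ra=(1+x^2)^{1/2}$. We take $\|u\|_X^2=\la Ku,u\ra$, and often use $X\subset L^\infty$. Constants in $\lesssim$ and $O(\cdot)$ depend on $\alpha,p,N$. In statements about $t\to\infty$ they may also depend on the solution. We write $A\sim B$ if $A\lesssim B\lesssim A$. For $z\in\cZ$, the gaps are $y_j=z_{j+1}-z_j$, and $d=d(z)$. For a function $Z$ we put $Z^{[j]}=\sigma_jZ(\cdot-z_j)$.

\section{Ground state}\label{sec:Q}

\subsection{Ground state properties}
We use the following result.

\begin{theo}[\cite{FL}]\label{FL}
The ground state belongs to $H^{1+\alpha}$ and satisfies $Q+|xQ'|\lesssim\la x\ra^{-s}$. The operator $L=K-f'(Q)$ has exactly one negative eigenvalue, counted with multiplicity, and $\ker L=\R Q'$.
\end{theo}

Expansions of $Q$ at infinity were obtained in \cite{EV2}. We include a proof of the one we need.

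\begin{lemm}\label{tail}
Let $c_Q=\kappa/\int Q^p$. For $x\ge1$,
\begin{equation}\label{tailQ}
Q'(x)=-sc_Qx^{-s-1}+O(x^{-2s}),\qquad Q(x)=c_Qx^{-s}+O(x^{1-2s}).
\end{equation}
For every $k\ge1$, $|Q^{(k)}|+|(Q^p)^{(k)}|\lesssim_k\la x\ra^{-s-1}$. If $r\ge1$ and $\delta=|c-1|+|c'-1|\le\frac12$, then
\begin{align}
\int Q_c^p(x)Q_{c'}'(x+r)\,dx&=-s\kappa r^{-s-1}+O(\delta r^{-s-1}+r^{-2s}),\label{int1}\\
\int Q_c^p(x)Q_{c'}(x+r)\,dx&=\kappa r^{-s}+O(\delta r^{-s}+r^{1-2s}).\label{int0}
\end{align}
\end{lemm}

\begin{proof}
We have $Q=G*Q^p$, where $G$ is the kernel of $K^{-1}$. Rotating the contour in the Fourier integral gives
\[
G(x)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{\lambda^\alpha \ee^{-\lambda|x|}}{|1+\lambda^\alpha \ee^{i\pi\alpha/2}|^2}\,d\lambda .
\]
Hence $G,G'\in L^1$. For $x\geq1/2$ we have $G'(x)=-s\kappa(\int Q^p)^{-2}x^{-s-1}+O(x^{-2s})$ and $G'''(x)=O(x^{-s-3})$.

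Let $\chi$ be a smooth even cut-off, equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. In $Q'(x)=(G'*Q^p)(x)$, split $Q^p$ by means of $\chi(\cdot/x)$. The outer part contributes $O(x^{-ps-1})$, once the derivative is moved onto it. In the inner part, expand $G'$ around $x$ to second order. The linear term vanishes by parity, and $\int x^2Q^p<\infty$. This gives the first formula in \eqref{tailQ}, and the second follows by integration. In particular $Q\sim\la x\ra^{-s}$.

If $|Q^{(i)}|\lesssim Q$ for $i\le k$, then $|(Q^p)^{(k)}|\lesssim Q^p$, so $Q^{(k+1)}=G'*(Q^p)^{(k)}=O(\la x\ra^{-s-1})$. The bounds on the derivatives follow by induction.

In \eqref{int1}, the region $|x|>r/2$ contributes $O(r^{-ps})$. On $|x|\le r/2$ we insert \eqref{tailQ}, expand $(x+r)^{-s-1}$, and use parity again. Integrating in $r$ gives \eqref{int0}.
\end{proof}

In particular $|\Lambda Q|+|(\Lambda Q)'|\lesssim\la x\ra^{-s}$. Products of different waves will be estimated by
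\begin{equation}\label{product}
\la x-z_i\ra^{-s}\la x-z_k\ra^{-s}\lesssim|z_k-z_i|^{-s}\big(\la x-z_i\ra^{-s}+\la x-z_k\ra^{-s}\big).
\end{equation}

\subsection{Properties of the linearized operator}
We have $LQ'=0$ and $L\Lambda Q=-Q$. Since $m>0$, Theorem \ref{FL} and Weinstein's argument \cite[Lemma E.1]{W} give $c_0\in(0,1)$ such that
\begin{equation}\label{coer1}
\la L\eps,\eps\ra\ge c_0\|\eps\|_X^2\qquad\text{if }\eps\perp Q,Q'.
\end{equation}
For $z\in\cZ$ and small $\mu\in\R^N$, put
\[
R_j=(Q_{1+\mu_j})^{[j]},\qquad \Lambda R_j=(\Lambda Q_{1+\mu_j})^{[j]},\qquad R=\sum_jR_j .
\]
We will impose the conditions
\begin{equation}\label{orth}
\la\eps,Q^{[j]}\ra=\la\eps,(Q')^{[j]}\ra=0,\qquad 1\le j\le N.
\end{equation}
The next lemma is proved in Appendix \ref{app:coer}.

\begin{lemm}\label{coer}
If $|\mu|+d^{-1}$ is small and \eqref{orth} holds, then $\la(K-f'(R))\eps,\eps\ra\ge\frac{c_0}2\|\eps\|_X^2$.
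\end{lemm}

\section{The system of ODE}\label{sec:ode}

\subsection{Notation and rigidity}
Let $\gamma=s+1>3$. The letter $I$ denotes an interval $\{i,\dots,k-1\}\subset\{1,\dots,N-1\}$. We put $y_I=\sum_{l\in I}y_l=z_k-z_i$, $\theta_I=-\sigma_i\sigma_k$ and $\theta_j=\theta_{\{j\}}$. With $\bar z=\frac1N\sum z_k$, define
\[
g_j(z)=\sum_{I\ni j}\theta_Iy_I^{-\gamma},\qquad q_j(z)=\sum_{k>j}(z_k-\bar z)=\frac1N\sum_{I\ni j}y_I,\qquad q_0=q_N=0 .
\]
Then $|g_j|\lesssim y_j^{-\gamma}$, and
\begin{equation}\label{algebra}
\sum_k\partial_kU=0,\qquad\sum_{k>j}\partial_kU=s\kappa g_j,\qquad 2q_j-q_{j-1}-q_{j+1}=y_j .
\end{equation}
Thus $(q_j)$ is a non-negative concave sequence, and \eqref{newton} implies $m\ddot q_j=-s\kappa g_j$. By Jensen's inequality,
\begin{equation}\label{jensen}
y_I^{-r}\le|I|^{-r-1}\sum_{l\in I}y_l^{-r}\qquad(r>0).
\end{equation}
An index belongs to at most $n$ intervals of length $n$, and $\sum_{n\ge2}n^{-2}<\frac23$. We apply \eqref{jensen} to all intervals of length at least $2$, with $r=\gamma$ and with $r=s$. This gives
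\begin{align}
\sum_j\theta_jg_j&\ge\frac13\sum_jy_j^{-\gamma}&&\text{for all signs},\label{lyap}\\
-U&\ge\frac\kappa3\sum_jy_j^{-s}&&\text{for alternating signs}.\label{Uneg}
\end{align}

\begin{lemm}\label{rigid}
Let $N\ge2$, with arbitrary signs. Let $z$ solve \eqref{newton} on $\R$, with $\inf d>0$ and $\dot z$ bounded. Then $\dot z$ has a non-zero limit at $+\infty$.
\end{lemm}

\begin{proof}
By \eqref{lyap}, the bounded function $\sum\theta_j\dot q_j$ has derivative at most $-cd^{-\gamma}$. So $d^{-\gamma}\in L^1(\R)$ and $\dot z$ converges. Since $d$ is Lipschitz, $d\to\infty$. Suppose that $\dot z\to0$. Then the energy $\frac m2|\dot z|^2+U$ vanishes, and
\[
\frac{d^2}{dt^2}\frac m2|z|^2=m|\dot z|^2+sU=-\frac m2(s-2)|\dot z|^2 .
\]
A non-negative concave function on $\R$ is constant. Hence $\dot z=0$, which contradicts $d\to\infty$.
\end{proof}

\subsection{Self-similar solutions}
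The path $at^\beta$ solves \eqref{newton} exactly when \eqref{cc} holds.

\begin{propo}\label{central}
Equation \eqref{cc} has a solution if and only if the signs alternate. The solution $a$ is then unique, $\sum a_j=0$, and
\begin{equation}\label{hessian}
-U''(a)[h,h]\ge m\beta(1-\beta)|h|^2\qquad\text{whenever }\textstyle\sum h_j=0 .
\end{equation}
\end{propo}

\begin{proof}
Let $\mathcal V=-U/(s\kappa)=\frac1s\sum_I\theta_Iy_I^{-s}$. After a dilation, the solutions of \eqref{cc} are the critical points of $\mathcal V+\frac12|z|^2$, and \eqref{hessian} becomes $\mathcal V''[h,h]\ge|h|^2$. By \eqref{algebra}, the critical points are characterized by
\[
\bar z=0,\qquad g_j=q_j\quad(1\le j<N).
\]

\emph{Step 1: concave sequences.} Let $(b_l)_{0\le l\le N}$ be non-negative and concave. We claim that, for $n\ge2$,
\begin{equation}\label{concave}
\sum_{I\ni j,\ |I|=n}\ \sum_{l\in I\setminus\{j\}}b_l\le n(n-1)b_j .
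\end{equation}
The sequence lies below an affine one which agrees with it at $j$. The latter is a non-negative combination of $l$ and $N-l$. By symmetry it suffices to treat $b_l=l$, and we may allow all intervals of positive integers. If $j\ge n$ there is equality. If $j<n$ the left-hand side equals
\[
\tfrac12nj(n+j)-j^2=n(n-1)j-j(n-j)\big(\tfrac n2-1\big).
\]
This proves \eqref{concave}. With \eqref{jensen} we deduce:
\begin{equation}\label{sumn}
\text{if }y_l^{-\gamma}\le Ab_l\text{ for all }l,\quad\text{then}\quad\sum_{I\ni j,\ |I|=n}y_I^{-\gamma}\le\frac{Ab_j}{n^2}.
\end{equation}

\emph{Step 2: the signs.} At a critical point, let $A=\max_jy_j^{-\gamma}/q_j$. At a maximizing index, \eqref{sumn} gives $q_j=|g_j|\ge Aq_j/3$. So $A\le3$.

Suppose that $\theta_j=-1$ for some $j$. For $I\ni j$ with $|I|=n$, cut $y_j$ into two halves and apply Jensen's inequality to the resulting $n+1$ numbers:
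\[
y_I^{-\gamma}\le\frac1{(n+1)^4}\Big(16y_j^{-\gamma}+\sum_{l\in I\setminus\{j\}}y_l^{-\gamma}\Big).
\]
By \eqref{concave},
\[
q_j=g_j\le\Big(-1+\sum_{n\ge2}\frac{16n}{(n+1)^4}\Big)y_j^{-\gamma}+3q_j\sum_{n\ge2}\frac{n(n-1)}{(n+1)^4}.
\]
The first series equals $16(\zeta(3)-\zeta(4))-1<0.92$. The second equals $\zeta(2)-3\zeta(3)+2\zeta(4)<0.21$. Thus $q_j\le0.63\,q_j$, which is absurd. Hence the signs alternate.

\emph{Step 3: existence and location.} Let the signs alternate. By \eqref{Uneg}, $\mathcal V+\frac12|z|^2$ attains its minimum on $\cZ$. Moreover,
\[
g_j=\frac1{\Gamma(\gamma)}\int_0^\infty\lambda^{\gamma-1}\ee^{-\lambda y_j}\Big(\sum_{i\le j}(-1)^{j-i}\ee^{-\lambda(z_j-z_i)}\Big)\Big(\sum_{k>j}(-1)^{k-j-1}\ee^{-\lambda(z_k-z_{j+1})}\Big)d\lambda .
\]
The two alternating sums lie in $[1-\ee^{-\lambda y_{j-1}},1]$ and $[1-\ee^{-\lambda y_{j+1}},1]$, where $y_0=y_N=\infty$. Therefore
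\[
y_j^{-\gamma}-\sum_{I\ni j,\ |I|=2}y_I^{-\gamma}\le g_j\le y_j^{-\gamma}.
\]
At a critical point, this and \eqref{sumn} give $q_j\le y_j^{-\gamma}$ and $A\le\frac43$. So all critical points belong to
\[
\Omega=\big\{z\in\cZ:\ b_j\le y_j^{-\gamma}\le\tfrac43b_j\ (1\le j<N)\text{ for some non-negative concave }(b_l)_{0\le l\le N}\big\}.
\]
This set is convex. Indeed, for $0<\lambda<1$, the power mean $\Phi(b,b')=(\lambda b^{-1/\gamma}+(1-\lambda)b'^{-1/\gamma})^{-\gamma}$ is concave, non-decreasing and $1$-homogeneous on $[0,\infty)^2$. If $z,z'\in\Omega$ have sequences $b,b'$, then $\Phi(b_l,b_l')$ is an admissible sequence for $\lambda z+(1-\lambda)z'$.

\emph{Step 4: convexity.} Let $z\in\Omega$, $h\in\R^N$ and $k_l=h_{l+1}-h_l$. By Cauchy--Schwarz, $(\sum_Ik_l)^2\le y_I\sum_Ik_l^2/y_l$. We drop the positive terms with $|I|\geq3$ odd and use \eqref{sumn}:
\[
\mathcal V''[h,h]=\gamma\sum_I\theta_I\frac{(\sum_Ik_l)^2}{y_I^{\gamma+1}}
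\ge\gamma\sum_l\frac{k_l^2}{y_l}\Big(y_l^{-\gamma}-\sum_{I\ni l,\ |I|\text{ even}}y_I^{-\gamma}\Big)
\ge\gamma\Big(1-\frac{\pi^2}{18}\Big)\sum_l\frac{b_lk_l^2}{y_l}.
\]
The constant is larger than $1$. Hence $\mathcal V+\frac12|z|^2$ is strictly convex on $\Omega$, and the critical point is unique. At that point we may take $b=q$. If $\sum h_j=0$, then
\[
|h|^2=\frac1N\sum_I\Big(\sum_{l\in I}k_l\Big)^2\le\sum_l\frac{q_lk_l^2}{y_l}\le\mathcal V''[h,h].\qedhere
\]
\end{proof}

\subsection{Perturbed trajectories}

\begin{propo}\label{parabolic}
Let $z(t)\in\cZ$ be of class $C^2$ for $t$ large. Assume that $\bar z=0$, $d\gtrsim t^\beta$, $|z|+t|\dot z|\lesssim t^\beta$, and $m\ddot z=-\nabla U(z)+O(t^{2\beta-3})$. Then the signs alternate and $|z-at^\beta|\lesssim t^{2\beta-1}$.
\end{propo}

\begin{proof}
Write $z=t^\beta\xi(\tau)$ with $\tau=\log t$, and put $W(\xi)=\frac12\beta(1-\beta)|\xi|^2-U(\xi)/m$. Then $\xi$ stays in a compact subset of $\cZ$, $\xi'$ is bounded, and
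\[
\xi''-(1-2\beta)\xi'=\nabla W(\xi)+O(\ee^{-(1-\beta)\tau}).
\]
The bounded function $\frac12|\xi'|^2-W(\xi)$ has derivative $(1-2\beta)|\xi'|^2$, up to an integrable term. So $\xi'\in L^2$, and $\xi'\to0$ because $\xi''$ is bounded. Integrating the equation over $[\tau,\tau+1]$ gives $\nabla W(\xi)\to0$. By Proposition \ref{central}, the signs alternate and $\xi\to a$.

The function $h=z-at^\beta$ satisfies $\ddot h=t^{-2}B(t)h+O(t^{2\beta-3})$, with $B(t)\to-U''(a)/m$. Since $\beta>\frac25$, we can choose $b$ with $(1-2\beta)(2-2\beta)<b<\beta(1-\beta)$. By \eqref{hessian}, for $t\ge t_0$ and wherever $h\ne0$,
\[
|h|''\ge bt^{-2}|h|-Ct^{2\beta-3}.
\]
Let $A$ be large and $\delta>0$ arbitrary. The function $|h|-At^{2\beta-1}-\delta t$ is negative at $t_0$ and near infinity. Its second derivative is positive wherever the function is positive. So it has no positive maximum, and it is non-positive. Now let $\delta\to0$.
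\end{proof}

The last lemma says that a sustained expansion cannot stop. Put $\omega_j=j(N-j)$, so that $2\omega_j-\omega_{j-1}-\omega_{j+1}=2$.

\begin{lemm}\label{barrier}
Let $c,C_0>0$ and $64C_0c^{-3}\le T\le T'$. Let $z\in C^1([0,T'],\cZ)$ satisfy
\begin{equation}\label{barrierhyp}
|\dot q_j(t_2)-\dot q_j(t_1)|\le\frac c{16}+C_0\int_{t_1}^{t_2}y_j^{-2}\qquad(t_1\le t_2,\ 1\le j<N).
\end{equation}
Put $\Delta(t)=\max_{1\le j<N}(q_j(t)-q_j(0))/\omega_j$. If $\Delta(T)\ge cT$, then $\Delta(T')\ge cT'/4$.
\end{lemm}

\begin{proof}
Let $V=\max_{[0,T']}\Delta(t)/(t+T)\ge c/2$, attained at a time $t_0>0$ and an index $j$. If $t_0=T'$ we are done. Otherwise $\dot q_j(t_0)=V\omega_j$. As long as $\dot q_j\ge V(\omega_j-\frac12)$ on $[t_0,t]$, we have
\[
q_j(t)-q_j(0)\ge V(\omega_j-\tfrac12)(t+T),\qquad q_{j\pm1}(t)-q_{j\pm1}(0)\le V\omega_{j\pm1}(t+T).
\]
By \eqref{algebra}, $y_j(t)\ge V(t+T)$. Then \eqref{barrierhyp} gives $|\dot q_j(t)-V\omega_j|\le\frac c{16}+\frac{C_0}{V^2T}\le\frac V4$. By continuity these bounds hold up to $T'$, and $\Delta(T')\ge VT'/2$.
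\end{proof}

\section{Modulation}\label{sec:mod}

In this section the signs are arbitrary. For a decomposition $v=R+\eps$ we write
\[
e=\|\eps\|_X,\qquad\eta=|\mu|+d^{-s/2}+e,\qquad P_j=\sum_{k>j}\mu_k .
\]

\subsection{Decomposition of the solution}
The Jacobian of the conditions \eqref{orth}, for $\eps=v-R$, with respect to $(\mu,z)$ is diagonal up to $O(\eta)$. Its diagonal entries are $-m$ and $\|Q'\|_{L^2}^2$. The implicit function theorem, applied as in \cite{MMT}, gives a small $\eta_0>0$ with the following properties.
\begin{itemize}
\item The functions $v=R+\eps$ satisfying \eqref{orth} and $\eta<\eta_0$ form an open set $\mathcal U\subset X$. The parameters $(z,\mu)$ are unique and depend continuously on $v\in\mathcal U$.
\item If $\delta=\|v-\sum\sigma_jQ(\cdot-z_j^*)\|_X+d(z^*)^{-s/2}$ is small, then $v\in\mathcal U$ and $\eta+|z-z^*|\lesssim\delta$.
\end{itemize}
Let $v$ be a solution of \eqref{eqv} with values in $\mathcal U$. Since $v\in C^1_tH^{-2}$ and $Q\in H^\infty$, the parameters are $C^1$ in time. Put
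\[
S=f(R)-\sum_jf(R_j),\qquad\cN=f(R+\eps)-f(R),\qquad w_0=-S-\sum_j\mu_jR_j .
\]
As $KR_j=f(R_j)-\mu_jR_j$, we have $w_0=KR-f(R)$ and
\begin{equation}\label{w}
w:=Kv-f(v)=K\eps-\cN+w_0 .
\end{equation}
Since $f\in C^2$, we have $|S|\lesssim\sum_{i\ne k}|R_iR_k|$. With \eqref{product}, this gives
\[
\|S\|_{L^1\cap L^\infty}\lesssim d^{-s},\qquad\|w_0\|_{L^1\cap L^\infty}\lesssim\eta,\qquad\|\cN\|_{L^2}\lesssim e .
\]

The equation for $\dot z$ contains a term which is linear in $\eps$. We remove it by a classical correction with a truncated primitive of $\Lambda Q$; see for instance \cite{J}. For a constant $\ell\ge1$, and $\chi$ as in the proof of Lemma \ref{tail}, let
\[
Y_\ell(x)=\chi(x/\ell)\int_0^x\Lambda Q,\qquad z^\ell_j=z_j+\frac1m\la\eps,Y_\ell^{[j]}\ra .
\]

\begin{lemm}\label{modeq}
Uniformly in $\ell$, we have $|\dot z-\mu|\lesssim e+d^{-s}$ and
\begin{align}
m\dot\mu_j&=\la S,(Q')^{[j]}\ra+O\big(\eta(e+d^{-s})\big),\label{mudot}\\
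m(\dot z_j^\ell-\mu_j)&=\la S,(\Lambda Q)^{[j]}\ra+O\big((\ell^{-1/2}+\eta)(e+d^{-s})+|\dot\mu|\big).\label{zdot}
\end{align}
In particular,
\begin{equation}\label{zl}
|\dot z|\lesssim\eta,\qquad|z^\ell-z|\lesssim\ell^{1/2}e,\qquad|\dot z^\ell-\mu|\lesssim\ell^{-1/2}e+\eta^2 .
\end{equation}
\end{lemm}

\begin{proof}
For $Z\in H^\infty$, \eqref{eqv} and \eqref{w} give
\begin{multline*}
\frac d{dt}\la\eps,Z^{[j]}\ra=-\la K\eps-\cN-S+\dot z_j\eps,(Z')^{[j]}\ra\\
-\sum_k(\dot z_k-\mu_k)\la R_k,(Z')^{[j]}\ra-\sum_k\dot\mu_k\la\Lambda R_k,Z^{[j]}\ra .
\end{multline*}
Moreover $|\cN-f'(Q^{[j]})\eps|\lesssim\eps^2+|R-Q^{[j]}||\eps|$. For $\Psi\in\{Q',\Lambda Q\}$, \eqref{orth} therefore yields
\[
\la K\eps-\cN,\Psi^{[j]}\ra=\la\eps,(L\Psi)^{[j]}\ra+O(\eta e)=O(\eta e).
\]
The choices $Z=Q'$ and $Z=Q$ give respectively
\[
|\dot z-\mu|\lesssim e+d^{-s}+\eta|\dot\mu|,\qquad m\dot\mu_j=\la S,(Q')^{[j]}\ra+O\big(\eta(e+|\dot z-\mu|+|\dot\mu|)\big).
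\]
The first two claims follow. Next take $Z=Y_\ell$. We have $\|Y_\ell\|_{L^\infty}\lesssim1$, $\|Y_\ell\|_{L^2}\lesssim\ell^{1/2}$ and $\|Y_\ell'-\Lambda Q\|_{H^1}\lesssim\ell^{-1/2}$. So replacing $Z'$ by $\Lambda Q$ costs $O(\ell^{-1/2}(e+d^{-s}))$. Since $\la R_k,(\Lambda Q)^{[j]}\ra=m\delta_{jk}+O(\eta)$, we obtain \eqref{zdot}, and then \eqref{zl}.
\end{proof}

\subsection{Conserved quantities}

\begin{lemm}
Let $b_0=\frac2{p-1}-\frac1\alpha$. For $v\in\mathcal U$, as $\eta\to0$,
\begin{align}
M(v)-NM(Q)&=m\sum_j\mu_j+(b_0-1)\frac m2|\mu|^2+2U(z)+O(\eta e)+o(\eta^2),\label{mass}\\
H(v)-NH(Q)&=-\frac m2|\mu|^2-U(z)+\frac12\la(K-f'(R))\eps,\eps\ra+O(\eta^3).\label{energy}
\end{align}
\end{lemm}

\begin{proof}
By \eqref{orth}, $\la R_j,\eps\ra=O(\eta e)$. Also $M(R_j)=(1+\mu_j)^{b_0}M(Q)$ and $b_0M(Q)=m$. Split the integral $\la R_i,R_k\ra$ at the midpoint of the centres. By \eqref{tailQ}, dominated convergence and $\int Q=\int Q^p$, it equals $(2\kappa+o(1))\sigma_i\sigma_k|z_k-z_i|^{-s}$. This proves \eqref{mass}.

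In the Taylor expansion of $H(R+\eps)$, the linear term $\la w_0,\eps\ra$ and the cubic remainder are $O(\eta^3)$. It remains to compute $H(R)$. From $\partial_cH(Q_c)=(1-c)\la Q_c,\Lambda Q_c\ra$ we get $H(R_j)=H(Q)-\frac m2\mu_j^2+O(\eta^3)$. At each point, all the $R_k$ but one are $O(d^{-s})$. Expanding around the largest one gives
\[
\Big|F(R)-\sum_jF(R_j)-\sum_{i\ne k}f(R_i)R_k\Big|\lesssim d^{-2s}\sum_j|R_j| .
\]
By \eqref{int0} and $s>2$, for $i\neq k$, both $\la f(R_i),R_k\ra$ and $\la KR_i,R_k\ra$ equal $\kappa\sigma_i\sigma_k|z_k-z_i|^{-s}+O(\eta^3)$. Thus $H(R)=\sum H(R_j)+U-2U+O(\eta^3)$.
\end{proof}

\subsection{Monotonicity}
The next proposition is our form of Newton's law. Its integrated error decays with the length of the gap under consideration, whatever the other gaps are.

\begin{propo}\label{law}
If $\eta_0$ is small enough and $v(t)\in\mathcal U$ on $[t_1,t_2]$, then for $1\le j<N$,
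\[
\Big|m\big(P_j(t_2)-P_j(t_1)\big)+s\kappa\int_{t_1}^{t_2}g_j(z)\,dt\Big|\lesssim\eta(t_1)^2+\eta(t_2)^2+\int_{t_1}^{t_2}\cE_j\,dt,
\]
where
\[
\cE_j=\eta y_j^{-s-1}+ey_j^{-s-\frac12}+\eta^2y_j^{-s}+\eta^3y_j^{-2}.
\]
\end{propo}

Fix $j$ and write $y=y_j$. Let $\psi$ be smooth and non-decreasing, with $\psi=0$ on $(-\infty,\frac13]$ and $\psi=1$ on $[\frac23,\infty)$. Put $\phi=\psi((x-z_j)/y)$ and $\phi'=\partial_x\phi$. To a symbol $b$ we associate the operator
\[
\widehat{T_bu}(\xi)=\frac1{2\pi}\int b(\xi,\zeta)\widehat{\phi'}(\xi-\zeta)\hat u(\zeta)\,d\zeta,\qquad\text{where }\hat u(\xi)=\int \ee^{-ix\xi}u\,dx .
\]
The following lemma is proved in Appendix \ref{app:comm}.

\begin{lemm}\label{comm}
Let $b$ be real, even, positively homogeneous of degree $r\in\{\alpha,2\alpha\}$, bounded on the unit circle, and smooth near $(1,1)$. For $u\in H^\alpha$ and $y\ge1$,
\begin{equation}\label{comm1}
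\la T_bu,u\ra=b(1,1)\int\phi'(|D|^{r/2}u)^2+O(y^{-s}\|u\|_X^2).
\end{equation}
If $r=\alpha$, there is a Fourier multiplier $J:X\to L^2$, bounded and depending only on $b$, such that
\begin{equation}\label{comm2}
\big\|T_bu-b(1,1)\phi'|D|^\alpha u-\phi''Ju\big\|_{L^2}\lesssim y^{-s}\|u\|_{L^2}.
\end{equation}
\end{lemm}

The lemma applies to $\cC=\partial_x[K,\phi]$. Its symbol is $\xi(|\xi|^\alpha-|\zeta|^\alpha)/(\xi-\zeta)$, which equals $\alpha$ at $(1,1)$. It also applies to $|D|^\alpha\cC$ and to $\phi'|D|^\alpha$.

\begin{proof}[Proof of Proposition \ref{law}]
All the terms in the statement are continuous with respect to $v\in C([t_1,t_2],X)$. By Proposition \ref{lwp}, we may thus assume that $v\in C_tH^\alpha$. Define
\[
M_\phi=\frac12\int\phi v^2,\qquad H_\phi=\int\phi\Big(\frac12vKv-F(v)\Big),\qquad\cD=\int\phi'\Big(\eps^2+(|D|^{\frac\alpha2}\eps)^2+(|D|^\alpha\eps)^2\Big).
\]
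From $\partial_tv=\partial_xw$ we obtain
\begin{align}
\dot M_\phi&=\la\phi v,\partial_xKv\ra+\int\phi'\big(vf(v)-F(v)\big)+M_{\partial_t\phi},\label{dM}\\
\dot H_\phi&=-\frac12\int\phi'w^2-\frac12\la\cC v,w\ra+H_{\partial_t\phi}.\label{dH}
\end{align}
To justify these identities, apply a spatial mollifier $J_\delta$ to the equation. Then $J_\delta v$ solves \eqref{eqv} up to the term $\partial_x(f(J_\delta v)-J_\delta f(v))$, which tends to $0$ in $L^2$. The right-hand sides are continuous on $H^\alpha$, so we can let $\delta\to0$.

We will use that $|\partial_t\phi|\lesssim\eta\phi'$, $\int\phi'=1$, $y^{\frac12-s}\le\eta$ and $y^{-2s}\le\cE_j$. On the support of $\phi'$ we have $|R_k|+|KR_k|\lesssim y^{-s}$ for all $k$.

\emph{Step 1: the solitary waves and the cut-off.} Let $R^+=\sum_{k>j}R_k$ and $R^-=R-R^+$. Put
\[
\rho=\phi R-R^+=\phi R^--(1-\phi)R^+,\qquad\tilde\rho=\phi KR-KR^+ .
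\]
By Lemma \ref{tail}, $\rho$ and $\tilde\rho$ are $O((y+|x-z_j|)^{-s})$. Each of their derivatives of positive order is $O((y+|x-z_j|)^{-s-1})$. We have $\cC R=K\rho'-\tilde\rho'$, and $K$ maps $W^{2,\infty}$ to $L^\infty$. Hence
\begin{equation}\label{CR}
\|\cC R\|_{H^1}+\|\phi'KR\|_{L^2}\lesssim y^{-s-\frac12},\qquad\|\cC R\|_{L^\infty}\lesssim y^{-s-1}.
\end{equation}
We also have $\|\rho\|_{H^1}+\|\tilde\rho\|_{L^2}+\|\phi f(R)-\sum_{k>j}f(R_k)\|_{L^2}\lesssim\eta$. Expanding in $\eps$ and using \eqref{product}, we find
\[
M_\phi=\sum_{k>j}\big(M(R_k)+\la R_k,\eps\ra\big)+O(\eta^2),\qquad H_\phi=\sum_{k>j}\big(H(R_k)-\mu_k\la R_k,\eps\ra\big)+O(\eta^2).
\]
Consequently,
\begin{equation}\label{values}
M_\phi=(N-j)M(Q)+mP_j+O(\eta^2),\qquad H_\phi=(N-j)H(Q)+O(\eta^2).
\end{equation}

\emph{Step 2: the mass flux.} The last two terms of \eqref{dM} are $O(\cD+y^{-2s})$. The operator $\mathcal B=[\partial_xK,\phi]=\cC+\phi'K$ is symmetric, and
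\[
\la\phi v,\partial_xKv\ra=-\tfrac12\la\mathcal Bv,v\ra=\la\phi R,\partial_xKR\ra-\la\mathcal BR,\eps\ra-\tfrac12\la\mathcal B\eps,\eps\ra .
\]
By \eqref{CR} and \eqref{comm1}, the last two terms are $O(\cD+\cE_j)$. Since $\partial_xK$ is antisymmetric,
\[
\la\phi R,\partial_xKR\ra=-\la\partial_xR^+,KR^-\ra-\la\rho',KR\ra .
\]
For $i\le j<k$ we have $\la\partial_xR_k,R_i\ra=\la\partial_x((1-\phi)R_k),R_i\ra-\la\phi R_k,\partial_xR_i\ra=O(y^{-s-1})$. So replacing each $KR_l$ by $f(R_l)$ costs $O(\eta y^{-s-1})$. What remains is
\[
-\sum_{i\le j}\la\partial_x(\phi R),f(R_i)\ra+\sum_{k>j}\la\partial_x((1-\phi)R),f(R_k)\ra-\sum_{i\le j<k}\la\partial_xR_i,f(R_k)\ra .
\]
The first two sums are $O(y^{-ps})$, because of the supports of $\phi$ and $1-\phi$. The last one is given by \eqref{int1}. Thus
\begin{equation}\label{fluxM}
|\dot M_\phi+s\kappa g_j|\lesssim\cD+\cE_j .
\end{equation}

\emph{Step 3: the flux of $H$.} Write $w=K\eps+h$ with $h=w_0-\cN$. Then $\|h\|_{L^2}\lesssim\eta$, and $|h|\lesssim\eta(|\eps|+y^{-s})$ on the support of $\phi'$. By \eqref{comm1},
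\[
\int\phi'(K\eps)^2\ge\cD-Cy^{-s}e^2,\qquad\la\cC\eps,K\eps\ra\ge-Cy^{-s}e^2 .
\]
The other terms of \eqref{dH} satisfy
\begin{gather*}
\int\phi'\big(|hK\eps|+h^2\big)+|H_{\partial_t\phi}|\lesssim\eta(\cD+y^{-2s}),\qquad|\la\cC R,w\ra|\lesssim ey^{-s-\frac12}+\eta y^{-s-1},\\
|\la\cC\eps,h\ra|\lesssim\eta(\cD+y^{-2s})+y^{-2}e\,\eta(e+y^{\frac12-s})+y^{-s}e\eta .
\end{gather*}
The second bound uses \eqref{CR} and $\|w_0\|_{L^1}\lesssim\eta$. The third uses \eqref{comm2}. For $\eta_0$ small we conclude that
\[
\dot H_\phi\le-\tfrac14\cD+C\cE_j .
\]
By \eqref{values}, $\int_{t_1}^{t_2}\cD\lesssim\eta(t_1)^2+\eta(t_2)^2+\int_{t_1}^{t_2}\cE_j$. We now integrate \eqref{fluxM} and use \eqref{values} once more.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

Let $u$ be an $N$-cluster. Then $v(t)\in\mathcal U$ for $t$ large, and $\eta(t)\to0$. By conservation, $M(v)=NM(Q)$ and $H(v)=NH(Q)$. From \eqref{mass}, \eqref{energy} and Lemma \ref{coer} we get
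\begin{equation}\label{cons}
\Big|\sum_j\mu_j\Big|\lesssim\eta^2,\qquad e^2\lesssim\Big|\frac m2|\mu|^2+U(z)\Big|+\eta^3,\qquad\eta\lesssim|\mu|+d^{-s/2}.
\end{equation}

\subsection{A priori decay}

\begin{propo}\label{decay}
For $t$ large, $\eta(t)\lesssim t^{\beta-1}$. Consequently $|z|\lesssim t^\beta$, and $y_j\sim t^\beta$ for all $j$.
\end{propo}

\begin{proof}
For $n$ large, let $t_n$ be the last time at which $\eta=\eta_n:=2^{-n}$. Then $t_n$ increases to infinity, and $\eta\le\eta_n$ on $[t_n,\infty)$. Put
\[
D_n=\eta_n^{-2/s},\qquad T_n=\frac{D_n}{\eta_n},\qquad\tau_n=\frac{t_{n+1}-t_n}{T_n},\qquad\lambda_n=\frac1{D_n}\max_{1\le j<N}\frac{q_j(z(t_n))}{\omega_j}.
\]
It suffices to prove that $(\tau_n)$ is bounded. Indeed, we then have $t_{n+1}\lesssim T_n=\eta_n^{-1/(1-\beta)}$, which is the first claim. The others follow from $d^{-s/2}\le\eta$, $|\dot z|\lesssim\eta$ and $s\beta/2=1-\beta$.

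\emph{Step 1: rescaling.} For $\tau\ge-\tau_n$, let $z^n(\tau)=D_n^{-1}z^\ell(t_{n+1}+T_n\tau)$ with $\ell=2^n$. Denote its gaps by $y^n_j$, and put $q_j^n=q_j(z^n)$. By \eqref{zl} and \eqref{cons}, uniformly in $\tau$ as $n\to\infty$,
\[
z^n=\frac z{D_n}+o(1),\qquad\dot z^n=\frac\mu{\eta_n}+o(1),\qquad\sum_k\dot z_k^n=o(1),\qquad y_j^n\ge1-o(1).
\]
Moreover $\eta_n^{-1}T_n\cE_j=D_n^{s+1}\cE_j\lesssim D_n^{-\alpha/2}(y_j^n)^{-2}$. So Proposition \ref{law} gives $\delta_n\to0$ such that, for $-\tau_n\le\tau\le\tau'$,
\begin{equation}\label{rescaled}
\Big|\dot q_j^n(\tau')-\dot q_j^n(\tau)+\frac{s\kappa}m\int_\tau^{\tau'}g_j(z^n)\Big|\le\delta_n\Big(1+\int_\tau^{\tau'}(y_j^n)^{-2}\Big).
\end{equation}
Hence \eqref{barrierhyp} holds with a fixed $C_0$, for any given $c>0$, once $n$ is large. It also holds after translating or reversing time. For fixed $n$, we have $\dot z^n(\tau)\to0$ as $\tau\to\infty$. Lemma \ref{barrier} with $T'\to\infty$ therefore shows that, for $c>0$ and $n\ge n(c)$,
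\begin{equation}\label{noexp}
q_j^n(\tau+T)-q_j^n(\tau)\le c\,\omega_jT\qquad\text{for all }\tau\ge-\tau_n,\ T\ge64C_0c^{-3},\ 1\le j<N.
\end{equation}

\emph{Step 2: if $\tau_n\to\infty$ along a subsequence, then $\lambda_n\gtrsim\tau_n$ along a further subsequence.} We may assume that each $y_j^n(0)$ converges in $[1,\infty]$. By \eqref{rescaled} and Ascoli's theorem, we may also assume that $z^n-z^n(0)$ converges in $C^1_{\rm loc}(\R)$ to a function $\xi$. Then $\dot\xi$ is bounded and $\sum\xi_k=0$.

Cut $\{1,\dots,N\}$ into blocks at the gaps which tend to infinity. The forces between different blocks vanish in the limit. By \eqref{rescaled} and \eqref{algebra}, each block converges, up to translations, to a solution on $\R$ of its own system \eqref{newton}, with gaps at least $1$. A block with one element has constant velocity.

We have $\eta(t_{n+1})=\eta_n/2$. By the last bound in \eqref{cons}, either $\dot\xi(0)\ne0$ or some block has at least two elements. In both cases, by Lemma \ref{rigid}, $\dot\xi$ has a non-zero limit at $+\infty$. The numbers $\sum_{k>j}\dot\xi_k(+\infty)$ are thus not all zero, and they are non-positive by \eqref{noexp}. So one of them equals $-2c\omega_j$ with $c>0$.

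Fix $T\ge64C_0c^{-3}$ such that $q_j^n(0)-q_j^n(T)\ge c\omega_jT$ for $n$ large. Apply Lemma \ref{barrier} to $\tau\mapsto z^n(T-\tau)$, with $T'=T+\tau_n$. Since $q_k^n\ge0$, we obtain
\[
\lambda_n+o(1)\ge\max_k\frac{q_k^n(-\tau_n)-q_k^n(T)}{\omega_k}\ge\frac c4\tau_n .
\]

\emph{Step 3: conclusion.} Since $D_{n+1}=2^{2/s}D_n$ and $|\dot z|\lesssim\eta$, we have $2^{2/s}\lambda_{n+1}\le\lambda_n+C\tau_n$. Along any subsequence on which $\tau_n\to\infty$, \eqref{noexp} improves this to $2^{2/s}\lambda_{n+1}\le\lambda_n+o(\tau_n)$.

Suppose that $(\lambda_n)$ is unbounded. Choose a subsequence on which $\lambda_n\le\lambda_{n+1}\to\infty$. The first inequality gives $\tau_n\to\infty$. The second then gives $\lambda_n=o(\tau_n)$, which contradicts Step 2. So $(\lambda_n)$ is bounded, and by Step 2 again, so is $(\tau_n)$.
\end{proof}

\subsection{Improved estimates}
We now have $\eta\sim t^{\beta-1}$ and $y_j^{-s-1}\sim t^{\beta-2}$. Assume that, for some $\nu\in[0,1-\beta]$,
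\begin{equation}\label{nu}
e^2\lesssim t^{2\beta-2-\nu}.
\end{equation}
This is true for $\nu=0$. Take $\nu'\ne\beta$ with
\[
0<\nu'\le\min\Big(1-\beta,\frac{\nu+\alpha\beta}2\Big).
\]
Since $1-\frac32\beta=\frac12\alpha\beta$, we have $\cE_j\lesssim t^{\beta-2-\nu'}$. Proposition \ref{law} with $t_2\to\infty$, together with \eqref{algebra} and \eqref{cons}, gives
\[
\mu=\tilde\mu+O(t^{\beta-1-\nu'}),\qquad\tilde\mu(t):=\frac1m\int_t^\infty\nabla U(z).
\]
For $t\le t'\le2t$, use \eqref{zl} with $\ell=t$. As $\alpha\beta<1$,
\[
\Big|z(t')-z(t)-\int_t^{t'}\tilde\mu\Big|\lesssim t^{\beta-\frac{1+\nu}2}+t^{2\beta-1}+t^{\beta-\nu'}\lesssim t^{\beta-\nu'}.
\]
We sum over dyadic intervals, starting from a fixed time if $\nu'<\beta$ and from infinity if $\nu'>\beta$. This yields a primitive $\tilde z$ of $\tilde\mu$ such that
\begin{equation}\label{ztilde}
|z-\tilde z|\lesssim t^{\beta-\nu'},\qquad m\ddot{\tilde z}=-\nabla U(z)=-\nabla U(\tilde z)+O(t^{\beta-2-\nu'}).
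\end{equation}
The quantity $\frac m2|\tilde\mu|^2+U(\tilde z)$ tends to $0$, and its derivative is $O(t^{2\beta-3-\nu'})$. Hence $\frac m2|\mu|^2+U(z)=O(t^{2\beta-2-\nu'})$. By \eqref{cons}, \eqref{nu} holds with $\nu'$ in place of $\nu$.

Since $\alpha\beta>1-\beta>\beta$, we reach $\nu'=1-\beta$ after finitely many steps. In particular,
\begin{equation}\label{efinal}
e^2+\Big|\frac m2|\mu|^2+U(z)\Big|\lesssim t^{3\beta-3}.
\end{equation}
As $\sum\tilde\mu_j=0$, the mean of the coordinates of $\tilde z$ is a constant $x_0$. By \eqref{ztilde} with $\nu'=1-\beta$, Proposition \ref{parabolic} applies to $(\tilde z_j-x_0)_j$. So the signs alternate, and
\[
z_j(t)=a_jt^\beta+x_0+O(t^{2\beta-1}).
\]
Since $e+|\mu|\lesssim t^{\beta-1}$ and $2\beta-1=-\frac{\alpha-1}{\alpha+3}$, this proves \eqref{main}.

\subsection{Optimality of the rate}
We compute the drift of $\sum z_j$. By \eqref{tailQ}, for fixed $x$,
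\[
S(x+z_j)=c_Qf'(Q(x))\sum_{k\ne j}\sigma_k|z_k-z_j|^{-s}+o(d^{-s}),
\]
and $\|S\|_{L^\infty}\lesssim d^{-s}$. Moreover $\int f'(Q)Q'=0$ and $\int f'(Q)\Lambda Q=(\frac p{p-1}-\frac1\alpha)\int Q^p$. Dominated convergence, \eqref{mudot} and \eqref{efinal} give
\[
\dot\mu=o(\eta^2),\qquad\sum_j\la S,(\Lambda Q)^{[j]}\ra=2\Big(\frac p{p-1}-\frac1\alpha\Big)U(z)+o(\eta^2).
\]
By \eqref{mass} and \eqref{efinal}, $m\sum\mu_j=(b_0-3)U(z)+o(\eta^2)$. Summing \eqref{zdot} over $j$, we find for $t\in[\ell,2\ell]$ and $\ell\to\infty$,
\[
m\sum_j\dot z_j^\ell=c_*U(a)t^{2\beta-2}+o(t^{2\beta-2}),\qquad c_*=\frac4{p-1}-\frac3\alpha-1 .
\]
On the same interval, $|z^\ell-z|\lesssim t^{\frac32\beta-1}=o(t^{2\beta-1})$. Summing over dyadic intervals gives
\[
\sum_j\big(z_j-a_jt^\beta-x_0\big)=-\frac{c_*U(a)}{m(1-2\beta)}t^{2\beta-1}+o(t^{2\beta-1}).
\]
Here $U(a)<0$ by \eqref{Uneg}, and $c_*\ne0$ if $p\ne1+\frac{4\alpha}{\alpha+3}$. The functions $(Q')^{[j]}$ are almost orthogonal. So the left-hand side of \eqref{main} is at least $c\max_j|z_j-a_jt^\beta-x_0|-C\eta\gtrsim t^{2\beta-1}$. Theorem \ref{thm1} is proved.

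\section{Proof of Theorem \ref{thm2}}\label{sec:2}

\subsection{Bootstrap setting}
Let the signs alternate. For $T>0$ and $z^T\in\cZ$, let $v$ solve \eqref{eqv} with $v(T)=\sum\sigma_jQ(\cdot-z_j^T)$. As long as $v$ stays in $\mathcal U$ backward in time, put
\[
\Theta(t)=d(z^T)^{-s/2}+\int_t^Td(z(t'))^{-s-1}\,dt' .
\]

\begin{lemm}\label{boot}
There exist $B>1$ and $\delta>0$, with $4B\delta<\eta_0$, such that the following holds. Assume that $\Theta(T)\le\delta$. Then, backward in time and as long as $\Theta\le2\delta$, the solution stays in $\mathcal U$ and
\begin{equation}\label{bs}
\eta\le B\Theta,\qquad\Theta\le Bd^{-s/2}.
\end{equation}
On this time interval,
\begin{equation}\label{growth}
\frac d{dt}\Theta^{-\frac1{1-\beta}}\sim1 .
\end{equation}
\end{lemm}

\begin{proof}
At time $T$ we have $\eta=\Theta=d^{-s/2}$. Assume \eqref{bs} on $[t,T]$; we improve it. The implicit constants in this argument do not depend on $B$, and $o(\cdot)$ refers to $\delta\to0$ with $B$ fixed.

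By \eqref{mass} and \eqref{energy} at time $T$, both $M(v)-NM(Q)$ and $H(v)-NH(Q)$ are $O(\Theta(T)^2)$. In particular $\sum\mu_j=o(\Theta)$. Since $\eta\le B^2d^{-s/2}$, we have $\cE_j=o(d^{-s-1})$. Proposition \ref{law} then gives
\[
\mu=\tilde\mu+o(\Theta),\qquad\tilde\mu(t):=\frac1m\int_t^T\nabla U(z).
\]
By \eqref{algebra} and \eqref{lyap}, $|\tilde\mu|\sim\Theta-\Theta(T)$. With $\ell=1/\delta$, \eqref{zl} gives $z^\ell=z+o(1)$ and $\dot z^\ell=\tilde\mu+o(\Theta)$. Therefore
\[
\frac d{dt}\Big(\frac m2|\tilde\mu|^2+U(z^\ell)\Big)=o(\Theta d^{-s-1})=o(\Theta|\dot\Theta|).
\]
After integration,
\[
\frac m2|\tilde\mu(t)|^2-U(z^T)=-U(z^\ell(t))+o(\Theta(t)^2).
\]
By \eqref{Uneg}, the left-hand side is comparable to $\Theta^2$, and $-U(z^\ell)\sim d^{-s}$. So $d^{-s/2}\sim\Theta$ and $|\mu|\lesssim\Theta$. Finally, \eqref{energy} and Lemma \ref{coer} give $e\lesssim\Theta$.

Choosing $B$ large and then $\delta$ small, we have strictly improved \eqref{bs}. It thus holds on the whole interval, by continuity. Then $-\dot\Theta=d^{-s-1}\sim\Theta^{2+2/s}$, which is \eqref{growth}.
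\end{proof}

\subsection{Topological argument}
We may assume that $\delta$ is so small that \eqref{bs} implies $|\dot y_j|\le1$. Define $d_1$ by $d_1^{-s/2}=\delta/2$. Let $y^0$ be the vector of gaps of $z^0$, fix $T>0$, and put $d_2=d_1+T+\max_jy_j^0$.

For $y^T\in[d_1,d_2]^{N-1}$, take $z^T$ with these gaps and $z_1^T=0$. Let $t_*$ be the smallest time in $[0,T]$ such that $\Theta\le\delta$ on $[t_*,T]$. Lemma \ref{boot} holds up to the level $2\delta$, $\Theta$ is strictly decreasing, and the flow is continuous. Hence $t_*$ and $y(t_*)$ depend continuously on $y^T$.

On the face $y_j^T=d_2$, we have $y_j(t_*)\ge d_2-T\ge y_j^0$. On the face $y_j^T=d_1$, we have $\Theta(T)=\delta/2$. By \eqref{growth}, $T-t_*\le C_1$, with $C_1$ independent of $T$ and $y^0$. Thus $y_j(t_*)\le d_1+C_1$. We fix $d_0\ge d_1+C_1$ such that $Bd_0^{-s/2}<\delta$.

Let $d(z^0)\ge d_0$. The $j$-th component of the continuous map $y^T\mapsto y(t_*)-y^0$ is then non-positive on the face $y_j^T=d_1$ and non-negative on the opposite face. By the Poincar\'e--Miranda theorem, this map has a zero. For that choice, \eqref{bs} gives $\Theta(t_*)\le Bd_0^{-s/2}<\delta$, so $t_*=0$. After a translation in space, we have a solution $v_T$ with $z(0)=z^0$. By \eqref{bs} and \eqref{growth}, it satisfies
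\begin{equation}\label{uniform}
\eta(t)\le\min\Big(B\delta,\ C\big(d(z^0)^{1/\beta}+t\big)^{\beta-1}\Big),\qquad0\le t\le T .
\end{equation}

\subsection{Conclusion}
By Lemma \ref{modeq}, the parameters of $v_T$ are uniformly Lipschitz. Along a sequence $T\to\infty$, they converge locally uniformly to some $(z,\mu)$, and $v_T(0)$ converges weakly in $X$. Let $v$ be the solution with this limit as initial value. By Proposition \ref{lwp}, $v_T(t)\rightharpoonup v(t)$ for all $t\ge0$.

The conditions \eqref{orth} and the bound \eqref{uniform} pass to the weak limit. So $v(t)\in\mathcal U$, its parameters are $(z(t),\mu(t))$, and the estimate of Theorem \ref{thm2} holds. Since $z^0$ is the position parameter of $v(0)$, it is determined by the solution. Theorem \ref{thm2} is proved.

\appendix

\section{Well-posedness}\label{app:lwp}

For $p=3$, well-posedness in $X$ is due to Guo \cite{G}. For the range \eqref{range} we adapt the contraction argument of \cite{KMR}.

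\begin{propo}\label{lwp}
Equation \eqref{eq} has a global flow on $X$ which conserves $M$ and $H$. For every $T$, it is locally Lipschitz from $X$ to $C([-T,T],X)$. Data in $H^{1+\alpha/2}$ give solutions in $C(\R,H^\alpha)$. If $u_k(0)\rightharpoonup u(0)$ in $X$, then $u_k(t)\rightharpoonup u(t)$ for every $t$.
\end{propo}

\begin{proof}
Let $W(t)=\ee^{t\partial_x|D|^\alpha}$ and $T\le1$. The smoothing and maximal estimates of \cite[Lemma 2.1 and Theorem 2.7]{KPV}, recalled in \cite[Lemma 1 and its proof]{KMR}, give
\[
\|K^{1/2}W(t)g\|_{L^\infty_xL^2_T}\lesssim\|g\|_{L^2},\qquad\|W(t)g\|_{L^n_xL^\infty_T}\lesssim\|g\|_X\quad(2\le n\le\infty).
\]
Here we used $\frac\alpha2>\frac{1+\alpha}4$ and the Sobolev embedding.

Let $\|g\|_{L^2}=1$, with frequencies $\la\xi\ra\sim\lambda$. Then $W(t)g$ is $O(\lambda^{-\alpha/2})$ in $L_x^\infty L_T^2$. By Bernstein's inequality, it is $O(\lambda^{\frac12-\frac1b})$ in $L^b_xL^b_T$ for $b\geq2$. Take $\vartheta$ slightly larger than $\frac2\alpha-1$, and then $b$ slightly larger than $2$. H\"older's inequality and a dyadic summation give
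\[
\|\partial_xW(t)g\|_{L^r_xL^q_T}\lesssim\|g\|_X,\qquad\frac1r=\frac{1-\vartheta}b,\quad\frac1q=\frac\vartheta2+\frac{1-\vartheta}b .
\]
We have $q,r>2$, and the conjugate exponent $r'$ is close to $\alpha$. By \eqref{range} we may assume that $n:=(p-1)r'>2$. Let
\[
\|u\|_{\mathcal Y}=\|u\|_{L^\infty_TX}+\|\partial_xu\|_{L^r_xL^q_T}+\|u\|_{L^n_xL^\infty_T}.
\]

By duality, $\|\int_0^tW(-t')h\,dt'\|_X\lesssim\|h\|_{L^1_xL^2_T}$. We now use the Christ--Kiselev lemma in the form of \cite[Lemma 3]{MR}: a bound from $L_x^{p_1}L_t^{q_1}$ to $L_x^{p_2}L_t^{q_2}$ passes to the retarded operator if $\max(p_1,q_1)<\min(p_2,q_2)$. It gives $\|\int_0^tW(t-t')h\,dt'\|_{\mathcal Y}\lesssim\|h\|_{L^1_xL^2_T}$. Since $p>2$,
\[
\|\partial_x(f(u)-f(\tilde u))\|_{L^1_xL^2_T}\lesssim T^{\frac12-\frac1q}(\|u\|_{\mathcal Y}+\|\tilde u\|_{\mathcal Y})^{p-1}\|u-\tilde u\|_{\mathcal Y}.
\]
The contraction principle yields a solution in $C([0,T],X)$, with $T$ depending on $\|u(0)\|_X$. It is unique in $\mathcal Y$ and depends on the data in a Lipschitz way.

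Applied to translates of a solution, the Lipschitz bound shows that $H^{1+\alpha/2}$ regularity persists. Such solutions belong to $C_tH^\alpha$ by interpolation. For them, \eqref{dM} and \eqref{dH} with $\phi=1$ give the conservation laws, which extend to $X$ by density. As $p<1+2\alpha$, the Gagliardo--Nirenberg inequality bounds $\|u(t)\|_X$, so the flow is global.

Finally, let $u_k(0)\rightharpoonup u(0)$. Then $u_k$ is bounded in $\mathcal Y$, and $\partial_tu_k$ is bounded in $L^\infty_TH^{-2}$. A subsequence converges locally uniformly in $(t,x)$, and weakly in $X$ for each $t$. The limit belongs to $\mathcal Y$ and solves \eqref{eq} with data $u(0)$, so it equals $u$. We conclude by iterating in time.
\end{proof}

\section{Proof of the commutator estimates}\label{app:comm}

\begin{proof}[Proof of Lemma \ref{comm}]
By scaling, $\int|\xi|^k|\widehat{\phi'}(\xi)|\,d\xi\lesssim_k y^{-1-k}$ for $k\ge0$. By Young's inequality, a symbol bounded by $|\xi-\zeta|^k$ thus defines an operator of norm $O(y^{-1-k})$ on $L^2$.

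In \eqref{comm1} we may replace $b$ by its symmetric part. The symbol $\tilde b=b-b(1,1)|\xi\zeta|^{r/2}$ is then symmetric and vanishes on the diagonal, so it vanishes there to second order. By homogeneity,
\[
|\tilde b|\lesssim|\xi-\zeta|^2(|\xi|+|\zeta|)^{r-2}\le|\xi-\zeta|^\alpha(|\xi|+|\zeta|)^{r-\alpha}.
\]
This settles the case $r=\alpha$. For $r=2\alpha$ we also use $(|\xi|+|\zeta|)^\alpha\lesssim|\xi\zeta|^{\alpha/2}+|\xi-\zeta|^\alpha$.

For \eqref{comm2}, we have
\[
\big|b(\xi,\zeta)-b(1,1)|\zeta|^\alpha-\partial_\xi b(1,1)(\xi-\zeta)|\zeta|^{\alpha-1}\operatorname{sgn}\zeta\big|\lesssim|\xi-\zeta|^\alpha .
\]
If $|\xi-\zeta|\le c|\zeta|$ with $c$ small, this follows from Taylor's formula. Otherwise each term is $O(|\xi-\zeta|^\alpha)$. We take for $J$ the multiplier $-i\partial_\xi b(1,1)|\zeta|^{\alpha-1}\operatorname{sgn}\zeta$. It maps $X$ to $L^2$ because $0<\alpha-1<\alpha/2$.
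\end{proof}

\section{Proof of the coercivity property}\label{app:coer}

\begin{proof}[Proof of Lemma \ref{coer}]
Suppose that the inequality fails along a sequence with $|\mu|+d^{-1}\to0$ and $\|\eps_n\|_X=1$. After extraction, $\eps_n(\cdot+z_j)\rightharpoonup\eps^j$ in $X$, with $\eps^j\perp Q,Q'$. Since the centres separate, $\sum_j\|\eps^j\|_X^2\le1$. Moreover $f'(R)-\sum_jf'(Q^{[j]})\to0$ uniformly. By local compactness and \eqref{coer1},
\[
\int f'(R)\eps_n^2\to\sum_j\int f'(Q)(\eps^j)^2\le(1-c_0)\sum_j\|\eps^j\|_X^2\le1-c_0 .
\]
Hence $\liminf\la(K-f'(R))\eps_n,\eps_n\ra\ge c_0$, a contradiction.
\end{proof}

\end{document}
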